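# A short proof that the Lagrangian density of $K_4^3\cup e$ is $\sqrt3/3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Peng proved that the disjoint union of a tetrahedron and an edge has Lagrangian density $\sqrt3/3$, and so obtained a single 3-graph with irrational Turán density. We give a short proof with two cases. In one we add the weighted degrees of three vertices. In the other we average over two random vertices. The only polynomials that need calculus are in one variable and have degree at most three.

## 1. Introduction

A *weighting* of a 3-graph $G=(V,E)$ is a vector $x\in[0,1]^V$ whose entries sum to $1$. The *Lagrangian* of $G$ is
$$\lambda(G)=\max_x\sum_{ijk\in E}x_ix_jx_k ,$$
and a weighting attaining the maximum is *optimal*. The *Lagrangian density* of a 3-graph $F$ is
$$\pi_\lambda(F)=\sup\{6\lambda(G): G\text{ is }F\text{-free}\}.$$
Its *Turán density* is $\pi(F)=\lim_{n\to\infty}\mathrm{ex}(n,F)/\binom n3$.

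A *tetrahedron* is a set of four vertices spanning the complete 3-graph $K_4^3$. Let $K_4^3\cup e=\{123,124,134,234,567\}$. A 3-graph is $(K_4^3\cup e)$-free exactly when every tetrahedron meets every edge.

**Theorem 1** (Yan and Peng [10, Theorem 1.4]). $\pi_\lambda(K_4^3\cup e)=\sqrt3/3$.

By a theorem of Sidorenko [8], $\pi_\lambda(F)$ is the Turán density of the *extension* of $F$. This is obtained by adding, for each pair lying in no edge of $F$, an edge consisting of that pair and a new vertex. So Theorem 1 answers the question of Baber and Talbot [3] whether a single hypergraph can have irrational Turán density. Wu [9] also answered this question, with a 4-uniform example.

**The previous proof.** The only proof of Theorem 1 that I know is the original one. It first excludes $K_5^3$ minus an edge by a long case analysis. It then treats the possible configurations of tetrahedra through a series of multivariable Karush–Kuhn–Tucker problems, eight of which are deferred to an appendix. It also uses the Motzkin–Straus theorem, the Hefetz–Keevash theorem on intersecting 3-graphs, and known cases of the Frankl–Füredi conjecture.

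**What is new.** The contribution of this paper is a short proof of the following proposition, which replaces all of that analysis. It uses only Lagrange multipliers and the inequalities of Cauchy–Schwarz and Maclaurin.

**Proposition 2.** *Let $G$ be a $(K_4^3\cup e)$-free 3-graph that contains a tetrahedron and has an optimal weighting with all weights positive. Then $6\lambda(G)\le 1/\sqrt3$.*

From it we obtain a self-contained proof of
$$\pi_\lambda(K_4^3\cup e)=\max\{\pi(K_4^3),\,1/\sqrt3\}.\tag{1}$$
To identify the larger term we quote, as Yan and Peng do, the flag algebra bound on the Turán density of the tetrahedron:
$$\pi(K_4^3)\le 0.561666 .\tag{2}$$
This is due to Razborov [7] and was verified by Baber and Talbot [2, §2.4]. It has since been improved in [1] and [6].

An input of this kind is unavoidable. Theorem 1 itself implies $\pi(K_4^3)\le 1/\sqrt3=0.57735\ldots$, which is stronger than the bound $0.5936$ of Chung and Lu [4] that preceded flag algebras. We use (2) only for 3-graphs with no tetrahedron, and it plays no part in Proposition 2.

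**Credit.** The extremal construction and the idea of looking at how tetrahedra intersect come from [10]. So, in essence, do Lemma 4 and the bound $\rho\le t$ in Case 1. The degree equation (3) is due to Frankl and Rödl [5], and sums of such equations are also used in [10, 11]. Everything we need from these papers is proved below.

## 2. Notation and two lemmas

In Sections 2 and 3, $G$ is as in Proposition 2 and $x$ is an optimal weighting with all weights positive. Put $\lambda=\lambda(G)$ and $\rho=6\lambda$. We assume for a contradiction that
$$\rho>1/\sqrt3>0.577 .$$

For $S\subseteq V$ and $u,v\in V$, write
$$x(S)=\sum_{i\in S}x_i,\qquad d_S(v)=\sum_{\{i,j\}\subseteq S:\ vij\in E}x_ix_j,\qquad N(u,v)=\{i: uvi\in E\}.$$
In particular $N(u,u)=\emptyset$. Let $\sigma_j(S)$ be the $j$-th elementary symmetric polynomial in the weights of the vertices of $S$. Maclaurin's inequality says that the $j$-th elementary symmetric polynomial of $k$ nonnegative numbers with sum $s$ is at most $\binom kj(s/k)^j$.

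The *degree* $d(v)=d_V(v)$ is the partial derivative of $\sum_{ijk\in E}x_ix_jx_k$ with respect to $x_v$. Since $x$ is a maximum in the interior of the simplex, all degrees are equal. Since $\sum_v x_vd(v)=3\lambda$, it follows that
$$d(v)=\rho/2\qquad\text{for every }v\in V.\tag{3}$$

**Lemma 3.** *Let $u,v\in V$, possibly equal, and let $S\subseteq V$ and $T\subseteq S\cap N(u,v)$. Suppose that there is no tetrahedron $\{u,v,i,j\}$ with $i,j\in T$. Then*
$$d_S(u)+d_S(v)\le x(S)^2-\frac12x(T)^2-\sum_{i\in S\setminus T}x_i^2-\frac12\sum_{i\in T}x_i^2 .$$

*Proof.* For distinct $i,j\in T$, both $uvi$ and $uvj$ are edges, so at most one of $uij$ and $vij$ is an edge. Hence $d_S(u)+d_S(v)\le2\sigma_2(S)-\sigma_2(T)$, which equals the right-hand side. ∎

**Lemma 4.** *We have $|V|\ge7$, and every vertex lying outside some tetrahedron has weight less than $1/8$.*

*Proof.* Suppose that a set $S$ of at most five vertices contains at least two vertices of every edge. Merge the vertices outside $S$ into one and apply Maclaurin's inequality for six numbers. This gives
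$$\lambda\le\sigma_3(S)+\sigma_2(S)\bigl(1-x(S)\bigr)\le\binom63\frac1{6^3},$$
so $\rho\le5/9$, a contradiction.

Hence $|V|\ge7$. Also $G$ contains no $K_5^3$. Indeed, an edge with at most one vertex in a $K_5^3$ would miss one of its tetrahedra, so the vertex set of a $K_5^3$ would be such a set $S$.

Now let $v$ lie outside a tetrahedron $A=\{i,j,k,l\}$. As there is no $K_5^3$, we may assume that $vij\notin E$. Every edge meets $A$. So every pair that forms an edge with $v$ joins two different sets among
$$\{i,j\},\quad\{k\},\quad\{l\},\quad V\setminus(A\cup\{v\}).$$
These four sets have total weight $1-x_v$, so $\rho=2d(v)\le\frac34(1-x_v)^2$. If $x_v\ge1/8$, this gives $\rho\le147/256<0.575$, a contradiction. ∎

## 3. Proof of Proposition 2

### Case 1: two tetrahedra share exactly two vertices

Call them $\{1,2,3,4\}$ and $\{1,2,5,6\}$. By Lemma 4, the weights $x_3,x_4,x_5,x_6$ are less than $1/8$, and there is a further vertex $7$. Put
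$$W=V\setminus\{1,2\},\qquad s=x_1+x_2,\qquad t=x(W)=1-s,\qquad m=d_W(7).$$
An edge inside $W$ must meet both $\{3,4\}$ and $\{5,6\}$. Hence
$$m\le(x_3+x_4)(x_5+x_6)\le 1/16.\tag{4}$$
By (3) and $x_1x_2\le s^2/4$,
$$\rho=2d(7)\le\tfrac12s^2+2s(t-x_7)+2m,\tag{5}$$
$$\rho=d(1)+d(2)=s\cdot x(N(1,2))+d_W(1)+d_W(2).\tag{6}$$

We first show that
$$m>0\qquad\text{and}\qquad 2/7<s<1/2.\tag{7}$$
By (6), $\rho\le st+t^2=t$, so $s<1-1/\sqrt3<1/2$. By (5), $\rho\le g(s)+2m$, where $g(s)=2s-\frac32s^2$ is increasing on $[0,\frac12]$. Since $g(s)<g(1-1/\sqrt3)=1/\sqrt3$, we must have $m>0$. If $s\le2/7$, then (4) gives $\rho\le\frac{22}{49}+\frac18<0.574$, a contradiction. This proves (7).

As $m>0$, some edge inside $W$ contains $7$. By symmetry we may assume that it is $357$. Put
$$T=N(1,2)\setminus\{3,5,7\},\qquad z=x(T),\qquad p=x_3+x_5,\qquad q=x_4+x_6 .$$
A tetrahedron $\{1,2,i,j\}$ with $i,j\in T$ would miss the edge $357$, so Lemma 3 applies with $S=W$. Since $3,5\notin T$ and $4,6\in T$, it gives
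$$d_W(1)+d_W(2)\le t^2-\tfrac12z^2-(x_3^2+x_5^2)-\tfrac12(x_4^2+x_6^2)\le t^2-\tfrac12z^2-\tfrac12p^2-\tfrac14q^2 .$$
Substitute this into (6), and use $x(N(1,2))\le z+p+x_7$ and $sz-\frac12z^2\le\frac12s^2$. We get
$$\rho\le t^2+\tfrac12s^2+s(p+x_7)-\tfrac12p^2-\tfrac14q^2.\tag{8}$$

Now add (5) to twice (8), noting that $2m\le\frac12(p+q)^2$ by (4). The terms in $x_7$ and $q^2$ cancel, leaving
$$3\rho\le\tfrac32s^2+2t+2sp+pq-\tfrac12p^2 .$$
Since $p,q\le1/4$, we have $2sp\le s/2$ and $pq-\frac12p^2\le\frac12q^2\le\frac1{32}$. Therefore, by (7),
$$3\rho\le\frac{65}{32}-\frac32s(1-s)\le\frac{65}{32}-\frac{15}{49}<1.73<\sqrt3,$$
a contradiction.

### Case 2: no two tetrahedra share exactly two vertices

Fix a tetrahedron $A$. Put $B=V\setminus A$, $s=x(A)$ and $t=x(B)=1-s$. By Lemma 4, $t>0$.

No edge lies inside $B$, so $N(u,v)\subseteq A$ for all $u,v\in B$. Sorting the edges by their number of vertices in $B$ gives
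$$\lambda=\sigma_3(A)+\sum_{u\in B}x_ud_A(u)+\frac12\sum_{(u,v)\in B^2}x_ux_v\,x(N(u,v)).$$
Choose $u,v\in B$ independently at random, with probabilities proportional to their weights. Then $\lambda$ is the expectation of
$$\sigma_3(A)+\frac t2\bigl(d_A(u)+d_A(v)\bigr)+\frac{t^2}2\,x(N(u,v)).\tag{9}$$
Fix $u,v\in B$, possibly equal, for which (9) is at least $\lambda$. Put $z=x(N(u,v))$, so that $z\le s$.

No tetrahedron shares exactly two vertices with $A$, so Lemma 3 applies with $S=A$ and $T=N(u,v)$. As $\sum_{i\in A}x_i^2\ge s^2/4$, it gives
$$d_A(u)+d_A(v)\le s^2-\frac12z^2-\frac12\sum_{i\in A}x_i^2\le\frac78s^2-\frac12z^2 .$$
Substituting this and $\sigma_3(A)\le s^3/16$ into (9), we obtain
$$16\lambda\le s^3+7s^2t+4tz(2t-z).$$

If $s\le1/2$, then $z\le s\le t$, so $z(2t-z)\le s(2t-s)$ and
$$16\lambda\le s^3+3s^2t+8st^2=6s^3-13s^2+8s\le\frac{368}{243}.$$
For the last step, the cubic has derivative $2(9s-4)(s-1)$, so its maximum on $[0,1]$ is at $s=4/9$.

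If $s\ge1/2$, we use $z(2t-z)\le t^2$ instead:
$$16\lambda\le s^3+7s^2t+4t^3=\frac32-\Bigl(s-\frac12\Bigr)\frac{(10s-7)^2+1}{10}\le\frac32<\frac{368}{243}.$$

Either way $\rho\le\frac38\cdot\frac{368}{243}=\frac{46}{81}<0.568$. This contradiction proves Proposition 2. ∎

## 4. Proof of Theorem 1

By (2), it suffices to prove (1).

**Upper bound.** Let $G$ be $(K_4^3\cup e)$-free, with optimal weighting $x$. Deleting the vertices of weight zero does not change $\lambda(G)$, so we may assume that all weights are positive. If $G$ now contains a tetrahedron, then $6\lambda(G)\le1/\sqrt3$ by Proposition 2.

Otherwise, replace each vertex $i$ by a class of $\lfloor x_in\rfloor$ vertices, and each edge by the complete 3-partite 3-graph on its three classes. The result has at most $n$ vertices and $(\lambda(G)+o(1))n^3$ edges. It has no tetrahedron, because the vertices of one would lie in four different classes and give a tetrahedron in $G$. Hence $6\lambda(G)\le\pi(K_4^3)$.

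**Lower bound.** Every $K_4^3$-free 3-graph is $(K_4^3\cup e)$-free. Uniform weights on extremal $K_4^3$-free 3-graphs therefore give $\pi_\lambda(K_4^3\cup e)\ge\pi(K_4^3)$.

Next, let $G_n$ consist of all triples in $\{1,\dots,n+2\}$ that meet $\{1,2\}$. Every tetrahedron of $G_n$ contains both $1$ and $2$, so it meets every edge. Put $t=1/\sqrt3$. Give weight $(1-t)/2$ to each of $1$ and $2$, and weight $t/n$ to every other vertex. Then
$$6\lambda(G_n)\ge\frac32(1-t)^2t+3(1-t)t^2\Bigl(1-\frac1n\Bigr)\ \xrightarrow[n\to\infty]{}\ \frac32\,t(1-t^2)=\frac1{\sqrt3}.$$
This proves (1), and with it Theorem 1. ∎
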